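\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\free}{free}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Askey-Wilson moments from staircase tableaux]{A direct proof of the staircase tableaux formula for Askey-Wilson moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel, Stanley, Stanton and Williams expressed the Askey-Wilson moments through the generating polynomial of staircase tableaux. We give a short proof of their theorem, with all parameters general, from the definition of the tableaux and the Askey-Wilson integral. The main point is that adding a column to a tableau acts on certain products of linear forms as multiplication by a linear form. The proof needs neither the Matrix Ansatz nor the three-term recurrence of the Askey-Wilson polynomials. We then recover the explicit formulae for the moments and the partition function, as well as the relations of Corteel and Williams on which the original proof was based.

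\noindent
[Keywords: staircase tableaux, Askey-Wilson moments, asymmetric exclusion process]
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

In \cite{CW}, Corteel and Williams introduced \emph{staircase tableaux} to describe the stationary distribution of the asymmetric exclusion process (ASEP) with open boundaries, and wrote each Askey-Wilson moment as an alternating sum of their generating polynomials. Corteel, Stanley, Stanton and Williams \cite{CSSW} then showed that the $n$th moment is, up to a product, a single evaluation of the generating polynomial of the tableaux of size $n$. The purpose of this paper is to prove their theorem directly.

\begin{definition}
Take the Young diagram of shape $(n,n-1,\dots,1)$, and call the last box of each row \emph{diagonal}. A \emph{staircase tableau} of size $n$ is a placement of labels $\alpha,\beta,\gamma,\delta$ in some of the boxes, including all diagonal ones, with no label to the left of a $\beta$ or $\delta$ in its row, and no label above an $\alpha$ or $\gamma$ in its column. Its \emph{type} is the word that lists the diagonal labels from the top row down, with $\bullet$ standing for $\alpha$ or $\delta$ and $\circ$ for $\beta$ or $\gamma$.
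\end{definition}

\begin{definition}
An empty box has weight $q$ in the following two cases, and weight $1$ otherwise:
\begin{itemize}
\item the nearest label to its right is $\delta$;
\item the nearest label to its right is $\alpha$ or $\gamma$, and the nearest label below it is $\beta$ or $\gamma$.
\end{itemize}
The \emph{weight} $\wt(\T)$ of a tableau $\T$ is the product of its labels and of the weights of its empty boxes.
\end{definition}

(The additional variable $u$ of \cite{CW,CSSW} can be restored by homogeneity.) Let $Z_\sigma$ be the total weight of the tableaux of type $\sigma$, and let $|\sigma|_\bullet$ be the number of letters $\bullet$ in $\sigma$. The \emph{fugacity partition function} is
$$
Z_n(y;\alpha,\beta,\gamma,\delta;q)=\sum_{\sigma\in\{\bullet,\circ\}^n}y^{|\sigma|_\bullet}Z_\sigma .
$$

We turn to the moments. Write $(a_1,\dots,a_r;q)_k=\prod_{m=1}^r\prod_{j=0}^{k-1}(1-a_mq^j)$ and $x=(z+z^{-1})/2$.

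\begin{definition}
For $0<q<1$ and $|a|,|b|,|c|,|d|<1$, and a polynomial $p(x)$, let
$$
\LL(p)=\frac{1}{h(a,b,c,d)}\oint_{|z|=1}\frac{p(x)\,(z^2,z^{-2};q)_\infty}{(az,a/z,bz,b/z,cz,c/z,dz,d/z;q)_\infty}\,\frac{\mathrm{d}z}{4\pi iz},
$$
where
$$
h(a,b,c,d)=\frac{(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}.
$$
The \emph{Askey-Wilson moments} are $\mu_n(a,b,c,d\vert q)=\LL(x^n)$.
\end{definition}

The Askey-Wilson integral \cite[Theorem 2.1]{AW} is the statement that $\LL(1)=1$. Multiplying the integrand by $(az,a/z;q)_k$ replaces $a$ by $aq^k$ in it, so that, as in \cite{AW} and \cite[Section 3]{CSSW},
\begin{equation}\label{shift}
\LL\bigl((az,a/z;q)_k\bigr)=\frac{h(aq^k,b,c,d)}{h(a,b,c,d)}=\frac{(ab,ac,ad;q)_k}{(abcd;q)_k}.
\end{equation}
For $a\ne0$ the product $(az,a/z;q)_k$ is a polynomial in $x$ of degree $k$. Hence $\mu_n$ is a rational function of $a,b,c,d,q$, and this gives its continuation to other values of the parameters. The identities below are identities of rational functions.

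Here is the main theorem of \cite{CSSW}.

\begin{theorem}[Corteel, Stanley, Stanton, Williams]\label{main}
For all $n\geq0$,
$$
\mu_n(a,b,c,d\vert q)=\frac{(1-q)^n}{2^ni^n\prod_{j=0}^{n-1}(\alpha\beta-\gamma\delta q^j)}\,Z_n(-1;\alpha,\beta,\gamma,\delta;q),
$$
where $i^2=-1$ and
$$
\alpha=\frac{1-q}{1-ac+ai+ci},\qquad \beta=\frac{1-q}{1-bd-bi-di},\qquad \gamma=ac\,\alpha,\qquad \delta=bd\,\beta .
$$
\end{theorem}

We prove it in the form with arbitrary fugacity, which is also due to \cite[Section 2]{CSSW}.

\begin{theorem}\label{fugacity}
Let $s$ be a further parameter, and put
\begin{align}
\alpha&=\frac{1-q}{(1+as)(1+cs)}, & \gamma&=-acs^2\alpha,\label{left}\\
\beta&=\frac{1-q}{(1+b/s)(1+d/s)}, & \delta&=-bds^{-2}\beta.\label{right}
\end{align}
Then for all $n\geq0$,
$$
(1-q)^nZ_n(s^2;\alpha,\beta,\gamma,\delta;q)=\LL\bigl((1+s^2+2sx)^n\bigr)\prod_{j=0}^{n-1}(\alpha\beta-\gamma\delta q^j).
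$$
\end{theorem}

Theorem \ref{main} is the case $s=i$. The case $s=1$ and the binomial theorem give the alternating sum of \cite{CW}. We also obtain the two explicit formulae of \cite{CSSW}.

\begin{theorem}\label{explicit}
We have
$$
\mu_n(a,b,c,d\vert q)=\frac1{2^n}\sum_{k=0}^n\frac{(ab,ac,ad;q)_k}{(abcd;q)_k}q^k
\sum_{j=0}^k\frac{q^{-j^2}a^{-2j}(aq^j+q^{-j}/a)^n}{(q,q^{1-2j}/a^2;q)_j(q,a^2q^{1+2j};q)_{k-j}}.
$$
If $\alpha,\beta,\gamma,\delta$ are given by \eqref{left} and \eqref{right} with $s=1$, then
\begin{align*}
Z_n(y;\alpha,\beta,\gamma,\delta;q)={}&(abcd;q)_n\Bigl(\frac{\alpha\beta}{1-q}\Bigr)^n\sum_{k=0}^n\frac{(ab,ac/y,ad;q)_k}{(abcd;q)_k}q^k\\
&\times\sum_{j=0}^k\frac{q^{-j^2}(a^2/y)^{-j}(1+y+aq^j+yq^{-j}/a)^n}{(q,yq^{1-2j}/a^2;q)_j(q,a^2q^{1+2j}/y;q)_{k-j}}.
\end{align*}
\end{theorem}

The proof of Theorem \ref{main} in \cite{CSSW} passes through the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, and it has two substantial inputs. The first is the theorem of \cite{CW} that the transfer matrices of staircase tableaux satisfy three infinite families of relations, proved there by a difficult induction on arrays with four indices. The second is the tridiagonal solution of the Ansatz which Uchiyama, Sasamoto and Wadati \cite{USW} built from the Askey-Wilson recurrence. Bryc and \'Swieca \cite{BS} gave another route from the Ansatz to the Askey-Wilson polynomials, by way of $q$-Hermite polynomials and connection coefficients, and Corteel, Mandelshtam and Williams \cite{CMW} extended the transfer matrices to two species of particles. Later work such as \cite{KS,CKK} quotes the link between tableaux and moments, and we know of no earlier proof of it that avoids the Ansatz.

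Our proof uses neither input. Their place is taken by Lemma \ref{key}, an induction of a few lines on a single index. The only result quoted in the proof is the Askey-Wilson integral, which is the case $n=0$ of Theorem \ref{main}.

Some of the ingredients are known. The column recursion in Lemma \ref{column} is that of \cite[Section 6]{CW}, written with polynomials in place of arrays, and we include its proof. The equations \eqref{bidiagonal} are close in form to the bidiagonal solutions of the Matrix Ansatz that Mallick and Sandow \cite{MS} found for special parameters; see also the matrix model in the appendix of \cite{BS}. The use of Newton interpolation for Theorem \ref{explicit} is due to Guo, Ishikawa, Tagawa and Zeng \cite[Section 4]{GITZ}. What we believe to be new is Lemma \ref{key}, and the direct comparison of tableaux with moments that it allows.

Section \ref{proof} contains the whole proof of Theorems \ref{main} and \ref{fugacity}. The next two sections give consequences: Theorem \ref{explicit} in Section \ref{sums}, and the relations of Corteel and Williams in Section \ref{types}. Two questions are posed in Section \ref{open}.

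\section{The tableaux formula for Askey-Wilson moments}\label{proof}

In this section we prove Theorem \ref{fugacity}. We work over the field $K=\mathbb{C}(a,b,c,d,q,s)$, with $\alpha,\gamma\in K$ given by \eqref{left}. \emph{The letters $\beta$ and $\delta$ remain indeterminates until the last step}, where we impose \eqref{right}.

Call a row of a tableau \emph{free} if it contains no $\beta$ and no $\delta$, and let $\free(\T)$ be the number of free rows. Set
$$
F_\sigma=\sum_{\T\text{ of type }\sigma}\wt(\T)\,t^{\free(\T)}\in K[\beta,\delta,t].
$$
For the empty word this is $1$.

\begin{lemma}\label{column}
We have $F_{\sigma\bullet}=DF_\sigma$ and $F_{\sigma\circ}=EF_\sigma$, where $D$ and $E$ are $K[\beta]$-linear operators on $K[\beta,\delta,t]$ such that, for every $f$,
\begin{equation}\label{rules}
\begin{aligned}
D1&=\alpha t+\delta, &\quad D(\delta f)&=q\delta\,Df, &\quad D(tf)&=t\,Df+\delta(Df+Ef),\\
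E1&=\gamma t+\beta, & E(\delta f)&=q\delta\,Ef, & E(tf)&=qt\,Ef+\beta(Df+Ef).
\end{aligned}
\end{equation}
In particular, $Z_n(y;\alpha,\beta,\gamma,\delta;q)$ is the value of $(yD+E)^n1$ at $t=1$.
\end{lemma}

\begin{proof}
A tableau of size $n+1$ consists of a tableau $\T$ of size $n$ and a new column on its left. The new column does not affect the weights of the old boxes. Suppose that $\T$ has $j$ labels $\delta$ and $m$ free rows. A row that is not free contains exactly one $\beta$ or $\delta$, as its leftmost label. So the new boxes in such rows are empty, and together they weigh $q^j$.

The other $m+1$ new boxes form a stack, subject only to the conditions that its lowest box is labeled and that no label lies above an $\alpha$ or $\gamma$. Give a factor $t$ to each box whose row is free in the new tableau. The labels of the stack then weigh $\alpha t,\beta,\gamma t,\delta$. An empty box weighs $t$ if the nearest label below it is $\alpha$ or $\delta$, and $qt$ otherwise.

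Let $D_m$ be the total weight of the stacks with $\alpha$ or $\delta$ at the bottom, and $E_m$ that of the stacks with $\beta$ or $\gamma$ at the bottom. Then $D_0=\alpha t+\delta$, $E_0=\gamma t+\beta$, and
$$
D_{m+1}=tD_m+\delta(D_m+E_m),\qquad E_{m+1}=qtE_m+\beta(D_m+E_m).
$$
Indeed, if the second box from the bottom is empty, we delete it. If it is labeled, the bottom label must be $\delta$ (respectively $\beta$), and deleting the bottom box leaves an arbitrary stack. The operators defined by $D(\delta^jt^m)=(q\delta)^jD_m$ and $E(\delta^jt^m)=(q\delta)^jE_m$ therefore have the stated properties.
\end{proof}

We will apply $D$ and $E$ to the following products instead of to monomials. Put $v_k=asq^k$ and
$$
\ell_k=(1+v_k)(\beta-v_k\delta)-(1-q)v_kt,\qquad P_k=\ell_0\ell_1\cdots\ell_{k-1}.
$$
They are suggested by the numerator of \eqref{shift}. For if we set $t=1$ and impose \eqref{right}, then $\ell_k$ becomes
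\begin{equation}\label{factor}
\beta\bigl[(1+v_k)(1+v_kbd/s^2)-v_k(1+b/s)(1+d/s)\bigr]=\beta(1-abq^k)(1-adq^k).
\end{equation}
Also put $\rho_k=(1+v_k)/(1+v_0)$ and $\kappa=(1-q)/(1+v_0)$. From these definitions and \eqref{left},
\begin{equation}\label{constants}
\kappa=(1+cs)\alpha,\qquad (1-q)\rho_k=\kappa(1+v_k),\qquad \gamma q^k=-cs\,v_k\alpha .
\end{equation}

\begin{lemma}\label{key}
For all $k\geq0$,
$$
DP_k=(\alpha t+\rho_k\delta)P_k,\qquad EP_k=(\gamma q^kt+\rho_k\beta)P_k .
$$
\end{lemma}

\begin{proof}
The case $k=0$ is part of \eqref{rules}. Assume the lemma for $k$, and let $G=(1-q)(EP_k-v_kDP_k)$. By \eqref{constants},
$$
G=(1-q)\bigl[\rho_k(\beta-v_k\delta)-\kappa v_kt\bigr]P_k=\kappa\,\ell_kP_k=\kappa P_{k+1}.
$$
Applying \eqref{rules} to $P_{k+1}=\ell_kP_k$, we get
\begin{align*}
DP_{k+1}&=(1+v_k)(\beta-qv_k\delta)DP_k-(1-q)v_k\bigl[t\,DP_k+\delta(DP_k+EP_k)\bigr]\\
&=\ell_k\,DP_k-v_k\delta G=\bigl(\alpha t+(\rho_k-\kappa v_k)\delta\bigr)P_{k+1},\\[4pt]
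EP_{k+1}&=(1+v_k)(\beta-qv_k\delta)EP_k-(1-q)v_k\bigl[qt\,EP_k+\beta(DP_k+EP_k)\bigr]\\
&=q\ell_k\,EP_k+\beta G=\bigl(\gamma q^{k+1}t+(q\rho_k+\kappa)\beta\bigr)P_{k+1}.
\end{align*}
Both $\rho_k-\kappa v_k$ and $q\rho_k+\kappa$ equal $(1+qv_k)/(1+v_0)=\rho_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fugacity}]
Let $\lambda_k=\alpha\beta-\gamma\delta q^k=\alpha(\beta+cs\,v_k\delta)$. By \eqref{constants}, the two linear forms in Lemma \ref{key} are combinations of $\lambda_k$ and $\ell_k$:
\begin{align*}
(1-q)(\alpha t+\rho_k\delta)&=(1+v_k^{-1})\lambda_k-v_k^{-1}\alpha\ell_k,\\
(1-q)(\gamma q^kt+\rho_k\beta)&=(1+v_k)\lambda_k+cs\,\alpha\ell_k .
\end{align*}
For $0\leq k\leq n$ put $Q_{n,k}=\alpha^kP_k\,\lambda_k\lambda_{k+1}\cdots\lambda_{n-1}$. Since $D(\lambda_jf)=\lambda_{j+1}Df$ and $E(\lambda_jf)=\lambda_{j+1}Ef$, Lemma \ref{key} gives
\begin{equation}\label{bidiagonal}
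\begin{aligned}
(1-q)DQ_{n,k}&=(1+v_k^{-1})Q_{n+1,k}-v_k^{-1}Q_{n+1,k+1},\\
(1-q)EQ_{n,k}&=(1+v_k)Q_{n+1,k}+cs\,Q_{n+1,k+1}.
\end{aligned}
\end{equation}
Thus, with $\theta_k=1+s^2+s(aq^k+q^{-k}/a)$ and $\eta_k=s(c-q^{-k}/a)$,
$$
(1-q)(s^2D+E)\,Q_{n,k}=\theta_kQ_{n+1,k}+\eta_kQ_{n+1,k+1}.
$$
The polynomials $\phi_k=(az,a/z;q)_k/(ac;q)_k$ obey the same rule, because the identity $(1-acq^k)\phi_{k+1}=(1-2aq^kx+a^2q^{2k})\phi_k$ rearranges to
$$
(1+s^2+2sx)\,\phi_k=\theta_k\phi_k+\eta_k\phi_{k+1}.
$$
As $Q_{0,0}=\phi_0=1$, induction on $n$ shows that
\begin{equation}\label{same}
(1-q)^n(s^2D+E)^n1=\sum_{k=0}^n m_{n,k}Q_{n,k},\qquad (1+s^2+2sx)^n=\sum_{k=0}^n m_{n,k}\phi_k,
\end{equation}
with the same coefficients $m_{n,k}\in K$ in both sums.

Now set $t=1$ and impose \eqref{right}. Then $\lambda_j=\alpha\beta(1-abcdq^j)$, so by \eqref{factor} and \eqref{shift},
$$
\frac{Q_{n,k}}{\lambda_0\cdots\lambda_{n-1}}=\prod_{j=0}^{k-1}\frac{\alpha\ell_j}{\lambda_j}=\frac{(ab,ad;q)_k}{(abcd;q)_k}=\LL(\phi_k).
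$$
Hence the first sum in \eqref{same} becomes $\lambda_0\cdots\lambda_{n-1}$ times the value of $\LL$ on the second. By Lemma \ref{column} it also becomes $(1-q)^nZ_n(s^2;\alpha,\beta,\gamma,\delta;q)$.
\end{proof}

At $s=i$ we have $1+s^2+2sx=2ix$, and \eqref{left} and \eqref{right} are the substitutions of Theorem \ref{main}. So that theorem is proved as well.

\section{Explicit formulae for the moments and the partition function}\label{sums}

Here we deduce Theorem \ref{explicit} by the method of \cite{GITZ}.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $x_j=(aq^j+q^{-j}/a)/2$ and
$$
g_m(x)=(1-aq^mz)(1-aq^m/z)=-2aq^m(x-x_m).
$$
For a polynomial $p$ of degree at most $n$, Newton's interpolation formula reads
$$
p(x)=\sum_{k=0}^n\sum_{j=0}^kp(x_j)\frac{\prod_{m<k}(x-x_m)}{\prod_{m\leq k,\,m\neq j}(x_j-x_m)}
=\sum_{k=0}^n\sum_{j=0}^kp(x_j)\frac{q^{k-j}(az,a/z;q)_k}{\prod_{m\leq k,\,m\neq j}g_m(x_j)},
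$$
where all products start at $m=0$. We have $g_m(x_j)=(1-a^2q^{m+j})(1-q^{m-j})$. The factors with $m<j$ multiply to $a^{2j}q^{j(j-1)}(q,q^{1-2j}/a^2;q)_j$, and those with $j<m\leq k$ to $(q,a^2q^{1+2j};q)_{k-j}$. So \eqref{shift} gives
$$
\LL(p)=\sum_{k=0}^n\frac{(ab,ac,ad;q)_k}{(abcd;q)_k}q^k\sum_{j=0}^k\frac{q^{-j^2}a^{-2j}p(x_j)}{(q,q^{1-2j}/a^2;q)_j(q,a^2q^{1+2j};q)_{k-j}}.
$$
The first formula is the case $p=x^n$. For the second, take $p=(1+s^2+2sx)^n$, apply Theorem \ref{fugacity}, replace $(a,b,c,d)$ by $(a/s,bs,c/s,ds)$, and write $y=s^2$.
\end{proof}

\section{Relations for staircase tableaux of a given type}\label{types}

We have not used the relations from which Corteel and Williams obtain the stationary distribution of the ASEP. They too follow quickly from Lemma \ref{key}. We keep the notation $\lambda_n=\alpha\beta-\gamma\delta q^n$, and write $|\sigma|$ for the length of $\sigma$.

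\begin{theorem}[Corteel, Williams \cite{CW}]
For arbitrary $\alpha,\beta,\gamma,\delta,q$ and all words $\sigma,\tau$,
\begin{align*}
\alpha Z_{\circ\tau}-\gamma Z_{\bullet\tau}&=\lambda_{|\tau|}Z_\tau,\\
\beta Z_{\sigma\bullet}-\delta Z_{\sigma\circ}&=\lambda_{|\sigma|}Z_\sigma,\\
Z_{\sigma\bullet\circ\tau}-qZ_{\sigma\circ\bullet\tau}&=\lambda_{|\sigma|+|\tau|+1}(Z_{\sigma\bullet\tau}+Z_{\sigma\circ\tau}).
\end{align*}
\end{theorem}

\begin{proof}
Since $\alpha,\gamma,q$ are algebraically independent in $K$, we may work in $K[\beta,\delta,t]$. Write $\xi=\alpha t+\rho_k\delta$ and $\zeta=\gamma q^kt+\rho_k\beta$. Then $\beta\xi-\delta\zeta=\lambda_kt$, and Lemma \ref{key} and \eqref{rules} give
$$
EDP_k=\bigl(q\xi\zeta+\alpha\beta(\xi+\zeta)\bigr)P_k,\qquad DEP_k=\bigl(\xi\zeta+\gamma\delta q^k(\xi+\zeta)\bigr)P_k .
$$
Therefore the identities
\begin{equation}\label{ansatz}
(\beta D-\delta E)f=\lambda_ntf,\qquad (ED-qDE)f=\lambda_{n+1}(D+E)f
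\end{equation}
hold for $f=P_k$ and $n=k$. If they hold for $f$ and $n$, then they hold for $\lambda_nf$ and $n+1$, because $D$ and $E$ each raise the index of a factor $\lambda_j$ by one. So they hold for every $f=Q_{n,k}$. By \eqref{bidiagonal}, $F_\sigma$ is a $K$-linear combination of the $Q_{n,k}$ with $n=|\sigma|$, so they hold for $f=F_\sigma$.

At $t=1$, the first identity in \eqref{ansatz} is the second relation. For the other two relations, apply the operators corresponding to the letters of $\tau$ to $(\alpha E-\gamma D)1=\lambda_0$ and to the second identity in \eqref{ansatz}, and then set $t=1$.
\end{proof}

\section{Open problems}\label{open}

\begin{problem}
After denominators are cleared, Lemma \ref{key} is an identity between signed sums of weighted columns. Prove it by a sign-reversing involution.
\end{problem}

\begin{problem}
Find an analogue of Lemma \ref{key} for the rhombic staircase tableaux of \cite{CMW}, and use it to prove their formula for Koornwinder moments without the Matrix Ansatz.
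\end{problem}

\end{document}
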